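\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,fullpage}
\newtheorem{theo}{Theorem}[section]
\newtheorem{propo}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{corol}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{assum}[theo]{Assumption}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ot}{\otimes}
\newcommand{\bt}{\boxtimes}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\res}{Res}
\newcommand{\pf}{\noindent{\it Proof}\hspace{2ex}}
\newcommand{\epf}{\hspace{1em}$\square$\medskip}

\title{\bf Associativity of logarithmic intertwining operators with one
$C_1$-cofinite module, and the associativity isomorphisms}
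\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Huang, Lepowsky and Zhang derived the associativity of logarithmic
intertwining operators from a convergence condition and an expansion
condition. Huang has removed these hypotheses when all the modules are
$C_1$-cofinite. We prove convergence and associativity, for every vertex
operator algebra, when just one of the four external modules is
$C_1$-cofinite, a second has the weaker property of being $C_0$-cofinite,
and the other two are arbitrary finitely generated grading-restricted
generalized modules. We construct the resulting associativity isomorphisms
and show that all such modules form a module category over the category of
$C_1$-cofinite modules. Divergent examples show that our hypothesis is the
weakest possible in the scale of $C_m$-cofiniteness conditions.
\end{abstract}

\tableofcontents
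\vspace{2em}

The main theorem of \cite{HLZ6}, Theorem 10.3, provides isomorphisms
\[
W_1\bt_{P(z_1)}(W_2\bt_{P(z_2)}W_3)\longrightarrow
(W_1\bt_{P(z_1-z_2)}W_2)\bt_{P(z_2)}W_3
\]
in a category of modules that satisfies two analytic hypotheses, the
convergence condition and the expansion condition. Its substance is that a
product of two logarithmic intertwining operators can be rewritten as an
iterate. The strongest result known to us that dispenses with these
hypotheses for a general vertex operator algebra is Huang's \cite{H3}. It
requires $W_1$, $W_2$ and $W_3$ all to be $C_1$-cofinite (see also
\cite{M2} and \cite{Mo}). McRae and Negron \cite{MN} have extended it to
unions of $C_1$-cofinite submodules. Neither result applies to, for example,
an irreducible Verma module for the Virasoro algebra.

Here we determine how much cofiniteness is needed. Section 1 sets up a scale
of successively weaker conditions $C_1,C_0,C_{-1},\dots$ and constructs
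tensor products in which only one factor is $C_1$-cofinite. In Section 2 we
prove convergence and associativity when one of the four external modules is
$C_1$-cofinite and another is $C_0$-cofinite (Theorem \ref{main}). Complex
weights are allowed, and no hypothesis is made on a surrounding category.
Section 3 contains the associativity isomorphisms (Theorem \ref{iso}) and
their coherence (Theorem \ref{modcat}). In Section 4 we show that every
other combination of conditions in the scale, unless it implies ours, admits
divergent products (Theorem \ref{sharp}). We treat vertex operator algebras
only. The M\"obius vertex algebras and the auxiliary group gradings allowed
in \cite{HLZ6} are not considered.

\section{Cofiniteness conditions, blocks and the existence of tensor products}

This section contains the algebraic preparation. We write the Jacobi
identity as a statement about residues on the sphere, and we use it to bound
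the size of a module that is coupled to a $C_1$-cofinite module and a
finitely generated one. This bound will give both the tensor products and
the grading restrictions for the intermediate modules of Section 2. Remark
\ref{credit1} describes the sources of the ideas.

\begin{assum}{\rm
Throughout, $V$ is a vertex operator algebra with conformal vector $\omega$.
A generalized module is a weak $V$-module that is the direct sum of its
generalized $L(0)$-eigenspaces $W_{[h]}$, $h\in\C$. It is {\it grading
restricted} if, for each $h$, $\dim W_{[h]}<\infty$ and $W_{[h-n]}=0$ for
large $n\in\N$. ``Intertwining operator'' means logarithmic intertwining
operator in the sense of \cite{HLZ2}. We write $\F$ for the category of
finitely generated grading-restricted generalized modules.}
\end{assum}

The weights of an object $W$ of $\F$ lie in finitely many cosets of $\Z$.
The Jordan blocks of $L(0)$ on $W$ have bounded size, since the nilpotent
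part of $L(0)$ is a module map. The {\it level} $n(w)\in\N$ of a homogeneous
$w\in W$ is its weight minus the lowest weight of $W$ in the same coset. The
span $W^{\le N}$ of the vectors of level at most $N$ is finite dimensional.
For $v\in V_{(\Delta)}$ we write $v[k]=v_{\Delta-k-1}$ for the mode that
raises weights by $k$, and we extend this notation linearly in $v$.

\begin{defi}{\rm
For $m\in\{1,0,-1,\dots\}\cup\{-\infty\}$, let
\[
C_m(W)=\mathrm{span}\{v[k]w\mid \Delta\in\Z,\ v\in V_{(\Delta)},\ w\in W,\
k\ge1,\ k\ge\Delta+m-1\}.
\]
We call $W$ {\it $C_m$-cofinite} if $\dim W/C_m(W)<\infty$.}
\end{defi}

Thus $C_m(W)$ is spanned by the images of the weight-raising modes $v_n$
with $n\le-m$, and $C_1(W)\subset C_0(W)\subset\cdots$. Since
$i!\,v_{-1-i}=(L(-1)^iv)_{-1}$, the space $C_1(W)$ is the usual one, spanned
by the $v_{-1}w$ with $\wt v>0$. The space $C_0(W)$ contains in addition the
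$v_0w$ with $\wt v\ge2$. The submodule generated by a vector $w$ is spanned
by the vectors $v_nw$ (\cite{LL}, Proposition 4.5.6), so every object of
$\F$ is $C_{-\infty}$-cofinite. Conversely, a grading-restricted
$C_{-\infty}$-cofinite module is finitely generated, by induction on the
weight.

\begin{lemma}\label{low}
If $V$ is strongly generated by vectors of weights $1$ and $2$, then every
object $W$ of $\F$ is $C_0$-cofinite.
\end{lemma}
\pf We show that $v[k]W\subset C_0(W)$ for $k\ge1$, by induction on $\wt v$.
This is clear for $v={\bf 1}$. Let $v=u_{-n}u'$ with $n\ge1$ and
$\wt u\in\{1,2\}$. By the iterate formula, $v[k]w$ is a linear combination
of elements of $C_1(W)$ and of vectors $u'[k-l]u[l]w$ with $l<\wt u$. The
induction hypothesis covers $l<k$. Otherwise $l=k=1$ and $\wt u=2$. Then
$u'[0]u_0w=u_0u'[0]w-(u_0u')[1]w$, and $\wt u_0u'<\wt v$. \epf

Place weak modules $U_0,\dots,U_r$ at distinct points
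$p_0=\infty,p_1,\dots,p_r$ of the sphere. Put $v^{(j)}(t)=Y(v,t-p_j)$ on
$U_j$ for $j\ge1$, and on $U_0$ put
\[
v^{(0)}(t)=\sum_nv^o_nt^{-n-1}=Y(e^{tL(1)}(-t^{-2})^{L(0)}v,t^{-1}).
\]
For a rational function $f$ with poles among the $p_j$, let
$(v\ot f)_j=\res_{t=p_j}f(t)v^{(j)}(t)dt$. The residue at $\infty$ is minus
the coefficient of $t^{-1}$. A subscript $j$ on an operator indicates the
tensor factor, or {\it slot}, on which it acts.

\begin{defi}{\rm
A {\it block} is a linear functional $\lambda$ on $U_0\ot\cdots\ot U_r$ such
that, for all $v$ and $f$,
\begin{equation}\label{ward}
\lambda\circ\sum_{j=0}^r(v\ot f)_j=0.
\end{equation}}
\end{defi}

In slot $0$ we let $v[k]$ stand for $v^o_{\Delta+k-1}$. This is the mode of
$e^{L(1)}(-1)^{L(0)}v$ that raises weights by $k$. The involution
$e^{L(1)}(-1)^{L(0)}$ preserves each space $\coprod_{n\le\Delta}V_{(n)}$, so
this convention does not change $C_m(U_0)$. Suppose that $v\in V_{(\Delta)}$
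and that $f$ has degree $\Delta-1+k_0$ and order $\Delta-1-k_j$ at $p_j$ for
$j\ge1$. Then in every slot
\begin{equation}\label{lead}
(v\ot f)_j=\sum_{i\ge0}c_{j,i}\,v[k_j-i],\qquad c_{j,0}\ne0.
\end{equation}
The functions $f=\prod_{j\ge1}(t-p_j)^{\Delta-1-k_j}$ realize all integers
$k_0,\dots,k_r$ with $\sum k_j=(r-1)(\Delta-1)$.

We use two standard facts.
\begin{enumerate}
\item[(B1)] Let $U_0$, $U_1$, $U_2$ be generalized modules, with $U_0$
grading restricted. An intertwining operator $\Y$ of type
$\binom{U_0'}{U_1\,U_2}$ satisfies
$\Y(u,x)=x^{L(0)}\Y(x^{-L(0)}u,1)x^{-L(0)}$, where $\log1=0$, and
$\langle u_0,\Y(u_1,1)u_2\rangle$ is a block at $(\infty,1,0)$. If all three
modules are grading restricted, this is a bijection between intertwining
operators and blocks (\cite{HLZ2}, Proposition 3.36, and \cite{HLZ3},
Proposition 4.8).
\item[(B2)] Inserting $\Y(w,\zeta)\tilde w$ into a slot $j\ge1$ of a block
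gives a formal block. That is, (\ref{ward}) holds with $w$ at $p_j+\zeta$
and $\tilde w$ at $p_j$, all coefficients being expanded as Laurent series
in $\zeta$. To see this, expand $f$ in powers of $\zeta$, apply (\ref{ward})
to each coefficient, and use the Jacobi identity for $\Y$.
\end{enumerate}

\begin{lemma}\label{residue}
Let $U_1,\dots,U_r$ be weak modules. Let $U_0$ be a vector space with
operators $v^o_n$, linear in $v$, such that $v^o_nu=0$ for $n$ sufficiently
negative, depending on $v$ and $u$. Let $\lambda$ be a functional on
$U_0\ot\cdots\ot U_r$.
\begin{enumerate}
\item If the $v^o_n$ come from a weak module structure on $U_0$, then the
vectors $v$ for which (\ref{ward}) holds for all $f$ form a vertex
subalgebra.
\item If (\ref{ward}) always holds and $\lambda(u\ot\cdot)\ne0$ for all
nonzero $u\in U_0$, then the $v^o_n$ satisfy the transposed Jacobi identity.
\end{enumerate}
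\end{lemma}
\pf Let $u,v\in V$ and $F(t,s)=f(t)g(s)(t-s)^l$ with $l\in\Z$. Taking inner
residues first, set
\begin{align*}
D_{ij}&=\res_{t=p_i}\res_{s=p_j}Fu^{(i)}(t)v^{(j)}(s)
-\res_{s=p_j}\res_{t=p_i}Fv^{(j)}(s)u^{(i)}(t),\\
D_j'&=\sum_{n\ge0}\frac1{n!}(u_{l+n}v\ot f^{(n)}g)_j.
\end{align*}
The Jacobi identity in slot $j$, transposed if $j=0$, is the assertion that
$D_{jj}=D_j'$ for all such $F$. Also $D_{ij}=0$ for $i\ne j$. On a given
vector, each inner residue is a finite sum of vectors times rational
functions with poles among the marked points. Hence, if (\ref{ward}) holds
for $u$ and for $v$, then
$\lambda\circ\sum_jD_{jj}=\lambda\circ\sum_{i,j}D_{ij}=0$.

For Part 1, take $f=1$ to obtain (\ref{ward}) for $u_lv$. The vacuum
satisfies (\ref{ward}) by the residue theorem. For Part 2, we also have
$\lambda\circ\sum_jD_j'=0$. Thus $\lambda\circ(D_{00}-D_0')=0$, and so
$D_{00}=D_0'$. \epf

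For a weak module $U$ and $K\in\N$, let $\Omega_K(U)$ be the subspace killed
by all products $v^1[-l_1]\cdots v^r[-l_r]$ with $l_i\ge1$ and $\sum l_i>K$.

\begin{propo}\label{nahm}
Place objects $X$ and $W$ of $\F$ at two of the points $\infty,1,0$, and
suppose that $X$ is $C_1$-cofinite. For each $K\in\N$ there is a
finite-dimensional subspace $E_K\subset X\ot W$ with the following property.
For any weak module $U$ at the third point, any block $\lambda$ and any
$u\in\Omega_K(U)$,
\[
\lambda(E_K\ot u)=0\quad\Longrightarrow\quad\lambda(X\ot W\ot u)=0.
\]
\end{propo}
\pf Let $E$ be a graded complement of $C_1(X)$, choose $N$ so that
$W^{\le N}$ generates $W$, and put $E_K=E\ot W^{\le N+K}$. Write
$|v|=\max(\wt v,0)$. Let $G_d\subset W$ be spanned by the monomials
\begin{equation}\label{monomial}
w=v^1[k_1]\cdots v^r[k_r]e,\qquad k_i\ge1,\quad \sum|v^i|\le d,
\end{equation}
with $e\in W^{\le N}$ homogeneous. The commutator formula and induction on
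$r$ give $v[k]G_d\subset G_{d+|v|}$ for all $k\in\Z$. Hence $W=\bigcup G_d$.

Assume $\lambda(E_K\ot u)=0$. We prove $\lambda(x\ot w\ot u)=0$, for
homogeneous $x$ and for $w$ as in (\ref{monomial}), by lexicographic
induction on $(n(x)+d,\,n(x),\,n(w))$.

Suppose first that $x=v[k]x'$ with $k\ge\max(1,\wt v)$. Use (\ref{ward}) and
(\ref{lead}) with shift $k$ on $X$ and shift $-K-1$ on $U$. The terms acting
on $u$ vanish. What remains expresses $\lambda(x\ot w\ot u)$ through the
values on $v[k']x'\ot w\ot u$ with $k'<k$ and on $x'\ot v[k'']w\ot u$. These
come earlier in the induction, because $|v|\le k$.

We may therefore assume that $x\in E$ and $n(w)>N+K$, so that $\sum k_i>K$.
Choose $f_i$ giving $v^i$ the shifts $\wt v^i-1$, $k_i$ and $-k_i$ on $X$,
$W$ and $U$, respectively. Let $R_i$ be the action of $v^i\ot f_i$ on
$X\ot W$. Moving all the $R_i$ to $u$ by (\ref{ward}) shows that
$\lambda(R_1\cdots R_r(x\ot e)\ot u)=0$. Now expand the product. The terms
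in which all factors act on $W$ give a nonzero multiple of $x\ot w$,
together with vectors $x\ot w'$ where $w'\in G_d$ has smaller level. A
factor that acts on $X$ raises the level there by less than $|v^i|$ and
reduces $d$ by $|v^i|$, so all other terms have smaller $n(x)+d$. This
completes the induction. \epf

A {\it tensor product} of $W_1$ and $W_2$ will mean a grading-restricted
module $W_1\bt W_2$ with an intertwining operator $\Y_\bt$ through which
every intertwining operator from $W_1\ot W_2$ to a grading-restricted module
factors, by a unique module map. The coefficients of $\Y_\bt$ span
$W_1\bt W_2$. Given a value of $\log z$, we write
$w_1\bt_zw_2=\Y_\bt(w_1,z)w_2$. This is the $P(z)$-tensor product of
\cite{HLZ3} in the category of all grading-restricted modules.

\begin{theo}\label{exist}
Let $W_1$ and $W_2$ be objects of $\F$. If one of them is $C_1$-cofinite,
then $W_1\bt W_2$ exists and lies in $\F$. If both are $C_1$-cofinite, so is
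$W_1\bt W_2$.
\end{theo}
\pf A block on $U\ot W_1\ot W_2$ at $(\infty,1,0)$ defines a map
$U\to(W_1\ot W_2)^*$ that carries $v_n^o$ to the transpose of
$(v\ot t^n)_1+(v\ot t^n)_2$. So the images of these maps, for all
grading-restricted $U$, form a directed family of grading-restricted
modules. Their union $S$ is a generalized module, and evaluation is a block
on $S\ot W_1\ot W_2$. Proposition \ref{nahm} gives
$\dim\Omega_K(S)<\infty$ for all $K$.

Every homogeneous vector of $S$ lies in a grading-restricted submodule,
whose lowest weight space in the relevant coset lies in $\Omega_0(S)$. Hence
the weights of $S$ lie in finitely many sets $h+\N$. Each weight space then
lies in some $\Omega_K(S)$, so $S$ is grading restricted. By (B1),
intertwining operators into a grading-restricted module $U$ correspond to
module maps $U'\to S$, that is, to module maps $S'\to U$. Thus
$S'=W_1\bt W_2$. The annihilator of $C_{-\infty}(S')$ in $S$ is
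$\Omega_0(S)$, so $S'$ lies in $\F$.

Finally, let $\mu\in S$ annihilate $C_1(S')$, and let $\wt v>0$. In
(\ref{ward}) with $f=t^{-1}$ or $(t-1)^{-1}$, the terms acting on $\mu$
vanish. So, under $\mu$, the mode $v_{-1}$ in one slot can be replaced by
modes $v_m$, $m\ge0$, in the other. This lowers the total level. Hence $\mu$
is determined by its restriction to the tensor product of graded complements
of $C_1(W_1)$ and $C_1(W_2)$. \epf

\begin{rema}\label{credit1}{\rm
The space $C_0(W)$ goes back, under another name, to Li's work on the
finiteness of fusion rules \cite{Li}. Both parts of Lemma \ref{residue} are
versions of known facts; compare Chapter 9 of \cite{FB} and the
compatibility condition in \cite{HLZ4}. The space $S$ is the one used in
\cite{HLZ4}. Proposition \ref{nahm} is a form of an estimate of Nahm
\cite{N} and Gaberdiel--Kausch \cite{GK}, and the last assertion of Theorem
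\ref{exist} is due to Nahm and Miyamoto \cite{M1}. Intertwining operators
with one $C_1$-cofinite and one finitely generated input are also studied in
Lemma 2.13 of \cite{CMY}.}
\end{rema}

\section{Convergence, expansion and the associativity of logarithmic
intertwining operators}

In this section we prove the main result. We first derive differential
equations for four-point blocks. We then show that the exponents of their
solutions have a lower bound that is independent of the four inserted
vectors. This bound takes the place of the expansion condition, since it
allows us to build an intermediate module from the coefficients of the
solutions. See Remark \ref{credit2} for a comparison with \cite{H2} and
\cite{H3}.

Fix objects $W_0,W_1,W_2,W_3$ of $\F$. For a tensor product
$w=w_0\ot w_1\ot w_2\ot w_3$ of homogeneous vectors, write $n_j=n(w_j)$. Put
\[
\OO=\C[q,(1-q)^{-1}],\qquad \theta=q\,\frac{d}{dq}.
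\]
Let $\K$ be the $\C((q))$-module of formal series
$\sum_{h\in\C}q^ha_h(\log q)$, where the $a_h$ are polynomials and, for each
$h$, $a_{h-n}=0$ for large $n\in\N$. The {\it exponents} of such a series
are the $h$ with $a_h\ne0$.

Consider a family $\varphi$ of blocks at $(\infty,1,q,0)$ with
$d\varphi/dq=\varphi\circ L(-1)_2$. Its values may lie in $\K$, or they may
be holomorphic functions of $\log q$ for $0<|q|<1$. We call
\[
\psi(w)=\varphi(w_0\ot w_1\ot q^{L(0)}w_2\ot q^{L(0)}w_3)
\]
a {\it normalized block}. By (B1) and (B2), intertwining operators $\Y_1$
and $\Y_2$ of types $\binom{W_0'}{W_1\,M}$ and $\binom{M}{W_2\,W_3}$, with
$M$ any generalized module, give the $\K$-valued normalized block
\begin{equation}\label{product}
\psi(w)=\langle w_0,\Y_1(w_1,1)q^{L(0)}\Y_2(w_2,1)w_3\rangle.
\end{equation}

Write $(v\ot f)_{01}$ for the action on $W_0\ot W_1$ placed at
$t=\infty,1$, and $(v\ot g)_{23}$ for the action on $W_2\ot W_3$ placed at
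$s=1,0$. For $v\in V_{(\Delta)}$ we have
$v_nq^{L(0)}=q^{n+1-\Delta}q^{L(0)}v_n$, so the conditions on $\psi$ are
\begin{gather}
\psi((v\ot f(t))_{01}w)+q^{1-\Delta}\psi((v\ot f(qs))_{23}w)=0,
\label{nward}\\
\theta\psi(w)=\psi(Lw),\qquad L=(\omega\ot s)_{23}=L(0)_2+L(0)_3+L(-1)_2.
\label{nder}
\end{gather}
Here $f=(t-1)^{l_1}(t-q)^{l_2}t^{l_3}$, and $\psi$ is extended linearly over
$\OO[q^{-1}]$. Note that
$f(qs)=q^{l_2+l_3}(qs-1)^{l_1}(s-1)^{l_2}s^{l_3}$. Hence for any integers
with $k_0+k_1+k_2+k_3=2\Delta-2$ we obtain
\begin{equation}\label{shift}
\sum_{j=0,1}\sum_{i\ge0}c_{j,i}\psi(v[k_j-i]_jw)
+q^e\sum_{j=2,3}\sum_{i\ge0}c_{j,i}\psi(v[k_j-i]_jw)=0,
\end{equation}
where $c_{j,i}\in\OO$, each $c_{j,0}$ is a unit of $\OO$, and
\[
e=(\Delta-1)-(k_2+k_3)=(k_0+k_1)-(\Delta-1).
\]
Let $j\mapsto j'$ interchange $0$ with $1$ and $2$ with $3$. If
\begin{equation}\label{solv}
k_j+k_{j'}\ge\Delta-1,
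\end{equation}
then (\ref{shift}) expresses $\psi(v[k_j]_jw)$ as an $\OO$-linear
combination of the other terms. If the inequality is strict, the terms
acting outside the slots $j$ and $j'$ have coefficients in $q\OO$.

Let $\{a,b,c,d\}=\{0,1,2,3\}$. Choose graded subspaces $E_j\subset W_j$,
possibly of infinite dimension, with
\[
W_a=E_a+C_1(W_a),\qquad W_b=E_b+C_0(W_b),\qquad
W_j=E_j+C_{-\infty}(W_j)\quad(j=c,d).
\]
Let $\Lambda_N$ be the $\OO$-span of the $\psi(w)$ with $n_c+n_d\le N$.

\begin{lemma}\label{lattice}
Let $\psi$ be a normalized block.
\begin{enumerate}
\item $\Lambda_N$ is spanned by the $\psi(w)$ with $n_c+n_d\le N$,
$w_a\in E_a$ and $w_b\in E_b$.
\item $\theta\Lambda_N\subset\Lambda_N$.
\item If $a'\ne b$, then all values of $\psi$ lie in the $\OO$-span of
$\psi(E_0\ot E_1\ot E_2\ot E_3)$.
\end{enumerate}
\end{lemma}
\pf For Part 1 we use lexicographic induction on $(n_a+n_b,n_b)$. Let
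$\{j,j^*\}=\{a,b\}$. Consider $\psi(v[k]_jw)$, where $k\ge\max(1,\Delta)$ if
$j=a$ and $k\ge\max(1,\Delta-1)$ if $j=b$. Take
\begin{equation}\label{choice}
k_j=k,\qquad k_{j^*}=\max(2\Delta-2,\Delta)-k,\qquad
k_c=\min(0,\Delta-2),\qquad k_d=0.
\end{equation}
These integers add up to $2\Delta-2$. Condition (\ref{solv}) holds whichever
of $j^*,c,d$ equals $j'$, and it is strict when $j'=j^*$. No term of
(\ref{shift}) increases $n_c+n_d$. If $j=a$, then $k_{j^*}<k$, so all the
other terms have smaller $n_a+n_b$. If $j=b$, then $k_{j^*}\le k$. In that
case the other terms have no larger $n_a+n_b$, and they have smaller $n_b$.
This proves Part 1.

By (\ref{nder}), Part 2 is clear if $2\in\{a,b\}$. Otherwise apply
(\ref{shift}) to $\omega$, with $k_2=k_a=1$ and the other two shifts zero.
Condition (\ref{solv}) holds for $j=2$, and it gives
$\psi(L(-1)_2w)\in\Lambda_N$ whenever $n_c+n_d\le N$.

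For Part 3, let $j\in\{c,d\}$ and $k\ge1$. Now $j'\in\{a,b\}$. Take $k_j=k$
and $k_{j'}=\Delta-1-k$. Give the other element of $\{c,d\}$ the shift $0$,
and give the other element of $\{a,b\}$ the shift $\Delta-1$. Then
(\ref{solv}) holds, and $\psi(v[k]_jw)$ is expressed by terms with smaller
$n_c+n_d$. Part 1 and induction on $N$ finish the proof. \epf

\begin{defi}{\rm
A list of objects of $\F$ satisfies the {\it $(C_1,C_0)$-condition} if there
are distinct indices $a$ and $b$ such that $W_a$ is $C_1$-cofinite and $W_b$
is $C_0$-cofinite.}
\end{defi}

\begin{propo}\label{bound}
Suppose that $W_0,\dots,W_3$ satisfy the $(C_1,C_0)$-condition, and let
$\psi$ be a normalized block.
\begin{enumerate}
\item Each $\psi(w)$ is a finite sum of terms $q^h(\log q)^rg(q)$, where $g$
is a power series convergent for $|q|<1$. It continues analytically along
every path in $\C\setminus\{0,1\}$.
\item There is a finite set $\Sigma\subset\C$, independent of $w$, such that
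all exponents of $\psi(w)$ lie in $\Sigma+\N$.
\end{enumerate}
\end{propo}
\pf All the $E_j$ can be taken finite dimensional. By Lemma \ref{lattice},
$\Lambda_N$ is a finitely generated $\theta$-stable module over the
Noetherian ring $\OO$. Hence $\psi(w)$ is killed by a monic polynomial in
$\theta$ with coefficients in $\OO$. This equation has a regular singular
point at $0$ and no singular point in $\C\setminus\{0,1\}$. Its holomorphic
solutions therefore have the form in Part 1. They account for all its
solutions in $\K$, since the Frobenius recursion bounds the dimension of the
latter space by the order of the equation. From now on we regard $\psi$ as
$\K$-valued.

If $a'\ne b$, Part 2 follows from Part 3 of Lemma \ref{lattice}. Suppose
that $a'=b$. By (\ref{nward}) for $\omega\ot t$, the operator $L$ in
(\ref{nder}) may be replaced by $L(0)_0-L(0)_1-L(-1)_1$. So whether
$\{a,b\}$ is $\{0,1\}$ or $\{2,3\}$, we have $\theta\psi=\psi\circ\tilde L$
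for an operator $\tilde L$ on $W_a\ot W_b$.

For each $N$ and each coset of $\Z$ containing an exponent that occurs in
$\Lambda_N$, take the least such exponent. It exists because $\Lambda_N$ is
finitely generated. Let $\Sigma$ be the set of all numbers obtained in this
way. It suffices to prove that $\Sigma$ is finite.

Let $h\in\Sigma$ arise from $\Lambda_N$, and let $r$ be the highest power of
$\log q$ that accompanies $q^h$ in $\Lambda_N$. Choose $w_c,w_d$ with
$n_c+n_d\le N$ such that the coefficient of $q^h(\log q)^r$ in
$\psi(\cdot\ot w_c\ot w_d)$ is a nonzero functional $\lambda_h$ on
$W_a\ot W_b$. By the maximality of $r$,
\[
\lambda_h\circ\tilde L=h\lambda_h.
\]
Now take the same coefficient in the relations obtained from the shifts
(\ref{choice}). Since (\ref{solv}) is strict, the terms acting in slots $c$
and $d$ lie in $q\Lambda_N$ and contribute nothing. We get
\[
\sum_{j=a,b}\sum_{i\ge0}c_{j,i}(0)\,\lambda_h\circ v[k_j-i]_j=0.
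\]
These linear equations do not depend on $N$, $h$, $w_c$ or $w_d$. By the
induction in Part 1 of Lemma \ref{lattice}, a solution is determined by its
restriction to $E_a\ot E_b$. The $\lambda_h$ are linearly independent, being
eigenvectors with distinct eigenvalues. Hence
$|\Sigma|\le\dim E_a\dim E_b$. \epf

The next result constructs the intermediate module. It does not assume the
$(C_1,C_0)$-condition, a point that will matter in Section 4.

\begin{propo}\label{factor}
Suppose that one of $W_0,\dots,W_3$ is $C_1$-cofinite. Let $\psi$ be a
$\K$-valued normalized block whose exponents all lie in $\Sigma+\N$, with
$\Sigma$ finite. Then $\psi$ has the form (\ref{product}) with $M$ grading
restricted.
\end{propo}
\pf Let $\xi\in W_0\ot W_1$, $\eta\in W_2\ot W_3$ and $v\in V_{(\Delta)}$.
For $g\in\C[s^{\pm1},(s-1)^{-1}]$, let $\sum g^\infty_ns^n$ and
$\sum g^0_ns^n$ be its expansions at $\infty$ and at $0$. Taking $f=t^n$,
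$f=g(t/q)$ and $f=g(t)$ in (\ref{nward}), we find in turn that
\begin{align}
\psi(\xi\ot(v\ot s^n)_{23}\eta)
&=-q^{\Delta-1-n}\psi((v\ot t^n)_{01}\xi\ot\eta),\label{f1}\\
\psi(\xi\ot(v\ot g)_{23}\eta)
&=\sum_ng_n^\infty\,\psi(\xi\ot(v\ot s^n)_{23}\eta),\label{f2}\\
\psi((v\ot g)_{01}\xi\ot\eta)
&=\sum_ng_n^0\,\psi((v\ot t^n)_{01}\xi\ot\eta).\label{f3}
\end{align}
By (\ref{f1}) and the bound on the exponents, only finitely many terms of
each sum contribute to a given power of $q$.

Let $\beta_h(\xi,\eta)$ be the coefficient of $q^h(\log q)^0$ in
$\psi(\xi\ot\eta)$. By (\ref{nder}),
\begin{equation}\label{logs}
\psi(\xi\ot\eta)=\sum_hq^h\sum_{i\ge0}\frac{(\log q)^i}{i!}
\beta_h(\xi,(L-h)^i\eta),
\end{equation}
and each inner sum is finite. Let $M_h$ be the quotient of $W_2\ot W_3$ by
$\{\eta\mid\beta_h(\cdot,\eta)=0\}$, with quotient map $\pi_h$. Put
$M=\coprod M_h$ and $M'=\coprod M_h^*$, and define
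\[
v_n\pi_h(\eta)=\pi_{h+\Delta-n-1}((v\ot s^n)_{23}\eta).
\]
This is well defined by (\ref{f1}), and ${\bf 1}_n=\delta_{n,-1}$. Let
$v_n^o$ be the transposed operator on $M'$. Since $M_h=0$ outside
$\Sigma+\N$, both families of operators are truncated. By (\ref{f2}), the
functional
\[
\lambda_2(\mu\ot\eta)=\mu(\pi_h\eta),\qquad\mu\in M_h^*,
\]
satisfies (\ref{ward}) on $M'\ot W_2\ot W_3$. Each $\pi_h$ is surjective, so
Part 2 of Lemma \ref{residue} gives the Jacobi identity on $M$. Thus $M$ is
a weak module and $\lambda_2$ is a block. By (\ref{f1}) and (\ref{f3}),
\[
\lambda_1(\xi\ot\pi_h\eta)=\beta_h(\xi,\eta)
\]
is a block on $W_0\ot W_1\ot M$. By construction
$\lambda_1(\cdot\ot m)\ne0$ for nonzero $m\in M_h$.

For each $h$ we have $M_h\subset\Omega_K(M)$ and $M_h^*\subset\Omega_K(M')$
when $K$ is large. Apply Proposition \ref{nahm} to whichever of $\lambda_1$
and $\lambda_2$ involves the $C_1$-cofinite module. It gives
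$\dim M_h<\infty$. Now $L(0)\pi_h=\pi_hL$, so the finiteness of the inner
sums in (\ref{logs}) shows that $L(0)-h$ is nilpotent on $M_h$. Hence $M$ is
a grading-restricted generalized module with $M_{[h]}=M_h$. By (B1),
$\lambda_1$ and $\lambda_2$ come from intertwining operators $\Y_1$ and
$\Y_2$, and then (\ref{logs}) is exactly (\ref{product}). \epf

To compare products with iterates we let all three finite points move. Write
$z_{ij}=z_i-z_j$, and let $Z$ be the universal cover of the space of triples
of distinct complex numbers. A {\it correlator} is a holomorphic family
$\Phi$, parametrized by $Z$, of blocks on $W_0\ot\cdots\ot W_3$ at
$(\infty,z_1,z_2,z_3)$, such that
$\partial\Phi/\partial z_j=\Phi\circ L(-1)_j$ for $j=1,2,3$. This notion is
symmetric in the three pairs $(W_j,z_j)$. By Taylor's theorem, a correlator
is determined by its value at one point.

\begin{propo}\label{corr}
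Suppose that $W_0,\dots,W_3$ satisfy the $(C_1,C_0)$-condition. Fix a point
of $Z$ at which $|z_{13}|>|z_{23}|$, and fix values of $\log z_{13}$ and
$\log z_{23}$ there. For any $M$, $\Y_1$ and $\Y_2$ as in (\ref{product}),
the series
\begin{equation}\label{three}
\langle e^{z_3L(1)}w_0,\Y_1(w_1,z_{13})\Y_2(w_2,z_{23})w_3\rangle,
\end{equation}
summed over the weights of $M$, converges absolutely for
$|z_{13}|>|z_{23}|>0$. Its germ at the given point extends to a correlator.
Every correlator arises in this way, with $M$ grading restricted.
\end{propo}
\pf With $\psi$ as in (\ref{product}), the series (\ref{three}) equals
\[
\psi\big(z_{13}^{L(0)}e^{z_3L(1)}w_0\ot z_{13}^{-L(0)}w_1\ot
z_{23}^{-L(0)}w_2\ot z_{23}^{-L(0)}w_3\big)\Big|_{q=z_{23}/z_{13}}.
\]
Proposition \ref{bound} gives its convergence and its continuation to $Z$.
The substitution $t\mapsto z_3+z_{13}t$ turns (\ref{ward}) for this
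functional into (\ref{nward}). The derivative conditions follow from the
$L(-1)$-derivative and $L(-1)$-commutator formulas. Both kinds of identity
persist under analytic continuation, so we have a correlator.

Conversely, a correlator $\Phi$ continues from the given point to a function
of $(z_3,\log z_{13},\log z_{23})$ on the convex domain
$\Re\log z_{23}<\Re\log z_{13}$. Its restriction to $z_3=\log z_{13}=0$
gives a normalized block. By Propositions \ref{bound} and \ref{factor}, this
block has the form (\ref{product}) with $M$ grading restricted. The
corresponding correlator (\ref{three}) agrees with $\Phi$ at a point, and
hence everywhere. \epf

We can now prove associativity. In the notation of \cite{HLZ6}, the module
$W_0$ below is $W_4'$.

\begin{theo}\label{main}
Let $V$ be a vertex operator algebra, and let $W_0,W_1,W_2,W_3$ be finitely
generated grading-restricted generalized $V$-modules. Suppose that one of
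the four is $C_1$-cofinite and another is $C_0$-cofinite. Then for any
generalized modules $M_1,M_2$ and any intertwining operators
$\Y_1,\Y_2,\Y^1,\Y^2$ of types $\binom{W_0'}{W_1\,M_1}$,
$\binom{M_1}{W_2\,W_3}$, $\binom{W_0'}{M_2\,W_3}$, $\binom{M_2}{W_1\,W_2}$,
the left- and right-hand sides of
\begin{equation}\label{assoc}
\langle w_0,\Y_1(w_1,z_1)\Y_2(w_2,z_2)w_3\rangle
=\langle w_0,\Y^1(\Y^2(w_1,z_1-z_2)w_2,z_2)w_3\rangle
\end{equation}
converge absolutely for $|z_1|>|z_2|>0$ and for $|z_2|>|z_1-z_2|>0$,
respectively. Moreover, fix a point with $|z_1|>|z_2|>|z_1-z_2|>0$ and
values of the three logarithms.
\begin{enumerate}
\item Given $M_1,\Y_1,\Y_2$, there exist a grading-restricted $M_2$ and
$\Y^1,\Y^2$ such that (\ref{assoc}) holds near this point for all
$w_j\in W_j$.
\item Given $M_2,\Y^1,\Y^2$, there exist a grading-restricted $M_1$ and
$\Y_1,\Y_2$ such that (\ref{assoc}) holds near this point for all
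$w_j\in W_j$.
\end{enumerate}
\end{theo}
\pf The left-hand side is (\ref{three}) at $z_3=0$. The skew-symmetry
formula
\[
\Y^1(m,x)w_3=e^{xL(-1)}\tilde\Y(w_3,e^{\pi i}x)m
\]
is a bijection between intertwining operators of types
$\binom{W_0'}{M_2\,W_3}$ and $\binom{W_0'}{W_3\,M_2}$ (\cite{HLZ2},
Proposition 3.44). It identifies the right-hand side, term by term, with
\[
\langle e^{z_2L(1)}w_0,\tilde\Y(w_3,z_{32})\Y^2(w_1,z_{12})w_2\rangle
\]
at $z_3=0$, where $\log z_{32}=\log z_2+\pi i$. This is (\ref{three}) for
the ordering $(3,1,2)$. The $(C_1,C_0)$-condition does not depend on the
ordering, so Proposition \ref{corr} applies to both sides. It gives the
convergence, and it shows that each side ranges over all correlators, even
when its intermediate module is required to be grading restricted. \epf

Combining this with Lemma \ref{low}, we obtain:

\begin{corol}
Suppose that $V$ is strongly generated by vectors of weights $1$ and $2$, as
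is every Virasoro vertex operator algebra. Then the conclusions of Theorem
\ref{main} hold for any four objects of $\F$ of which one is
$C_1$-cofinite. \epf
\end{corol}

\begin{rema}\label{credit2}{\rm
The derivation of differential equations from cofiniteness and a Noetherian
argument is due to Huang \cite{H2}. Theorem 3.2 of \cite{H3} gives such
equations when $W_1$ and $W_2$ are $C_1$-cofinite and $W_0$ and $W_3$ are
only quasi-finite-dimensional. Our treatment of the slots $c$ and $d$ builds
on that observation. The associativity theorem of \cite{H3}, however, is for
$C_1$-cofinite modules. Intermediate modules were built from expansion
coefficients in \cite{H1}, \cite{HLZ6} and \cite{HLZ7}. The new points here
are the reduction (\ref{choice}), which needs only one $C_1$-cofinite module
and works in any position, and Part 2 of Proposition \ref{bound}. The
$(C_1,C_0)$-condition is modelled on two families of differential equations
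in physics. In \cite{BPZ} there is one degenerate Virasoro field and three
generic ones. In \cite{FL} there is one degenerate $\mathcal{W}_n$-field,
one semi-degenerate field and two generic ones.}
\end{rema}

\section{The associativity isomorphisms}

We pass from Theorem \ref{main} to isomorphisms of modules by the method of
\cite{HLZ6}: the contragredients of the two triple tensor products are
embedded in $(W_1\ot W_2\ot W_3)^*$, and their images are compared. We then
prove coherence. As in \cite{HLZ8}, this rests on the convergence of
composites of three intertwining operators, which we have to establish in
our setting.

\begin{theo}\label{iso}
Let $W_1,W_2,W_3$ be objects of $\F$ satisfying the $(C_1,C_0)$-condition.
Suppose that the tensor products below exist; this is automatic if two of
the $W_j$ are $C_1$-cofinite. Let $|z_1|>|z_2|>|z_1-z_2|>0$, and fix values
of the logarithms. Then there is a unique module isomorphism
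\[
\A:W_1\bt(W_2\bt W_3)\longrightarrow(W_1\bt W_2)\bt W_3
\]
whose extension to the algebraic completions satisfies
\begin{equation}\label{elements}
\overline{\A}\big(w_1\bt_{z_1}(w_2\bt_{z_2}w_3)\big)
=(w_1\bt_{z_1-z_2}w_2)\bt_{z_2}w_3
\end{equation}
for all $w_j\in W_j$. It is natural in $W_1,W_2,W_3$. For
$z_1>z_2>z_1-z_2>0$ and real logarithms, it does not depend on $(z_1,z_2)$.
\end{theo}
\pf The assertion about existence follows from Theorem \ref{exist}. Call the
source and target $T_1$ and $T_2$. Any $\nu\in T_i'$ generates a submodule
$W_0\subset T_i'$ that lies in $\F$. We can apply Theorem \ref{main} after
composing with the projection $T_i\to W_0'$. In particular, the triple
products in (\ref{elements}) converge when paired with $\nu$, and they
define linear maps
\[
\Psi_i:T_i'\longrightarrow(W_1\ot W_2\ot W_3)^*,\qquad i=1,2.
\]
Suppose that $\Psi_i(\nu)=0$. Then the associated correlator, evaluated at
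$w_0=\nu$, vanishes at a point together with all its derivatives. So all
coefficients of its series expansion vanish. Since the coefficients of the
operators $\Y_\bt$ span their targets, $\nu=0$. Thus $\Psi_1$ and $\Psi_2$
are injective.

Let $\nu\in T_1'$ generate $W_0$. Part 1 of Theorem \ref{main} rewrites the
corresponding product as an iterate through a grading-restricted module. Two
applications of the universal property factor this iterate through a module
map $T_2\to W_0'$. Its transpose $\kappa:W_0\to T_2'$ satisfies
$\Psi_2\circ\kappa=\Psi_1$ on $W_0$. Part 2 gives the same statement with
the indices exchanged. Hence $\Psi_1$ and $\Psi_2$ have the same image, and
$\Psi_1^{-1}\Psi_2$ is a module isomorphism. Its contragredient $\A$
satisfies (\ref{elements}).

Because $\Psi_1$ is injective, a module map out of $T_1$ is determined by
its effect on triple products. This gives uniqueness and naturality.
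Finally, (\ref{elements}) is an equality of correlators, so it persists
along the connected set $z_1>z_2>z_1-z_2>0$. \epf

Now let $W_1,W_2,W_3$ be $C_1$-cofinite objects of $\F$, and let $W_4$ be
any object of $\F$. All five bracketings $T$ of
$W_1\bt W_2\bt W_3\bt W_4$ exist in $\F$. For each of them, compose the
operators $\Y_\bt$, placing $w_j$ at $z_j$, with $z_4=0$, and placing each
bracket at the position of its last entry. Call the result $e_T(w)$. An
example is $(w_1\bt_{z_{12}}w_2)\bt_{z_2}(w_3\bt_{z_3}w_4)$. We use real
logarithms.

\begin{lemma}\label{five}
At $(z_1,z_2,z_3)=(7,6,4)$ and for $\nu\in T'$, the double series
$\langle\nu,e_T(w)\rangle$, summed over the weights of the two intermediate
modules, converges absolutely. If its sum is zero for all $w$, then $\nu=0$.
\end{lemma}
\pf Let $\zeta=z_i-z_{i+1}$ be the variable of an innermost bracket, $\rho$
the variable of the outermost operator, and $\eta$ the remaining variable,
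as in this table:
\[
\begin{array}{c|c|c|c|c}
T&\zeta&\eta&\rho&\delta\\ \hline
1(2(34))&z_3=4&z_2=6&z_1=7&6\\
(12)(34)&z_3=4&z_{12}=1&z_2=6&5\\
((12)3)4&z_{12}=1&z_{23}=2&z_3=4&2\\
(1(23))4&z_{23}=2&z_{13}=3&z_3=4&3\\
1((23)4)&z_{23}=2&z_3=4&z_1=7&3
\end{array}
\]
We keep $\rho$ fixed. As $\eta$ runs over the circle about $0$ through its
listed value, the distance from $z_{i+1}$ to the points $z_j$,
$j\ne i,i+1$, is at least $\delta$. In every row $\zeta<\delta$ and
$\eta<\rho$.

Let $W_0\subset T'$ be generated by $\nu$. Regard
$F(w_0\ot\cdots\ot w_4)=\langle w_0,e_T(w)\rangle$ as a formal series in
$\zeta$ and $\log\zeta$. Its coefficients converge for $0<|\eta|<\rho$ by
Theorem \ref{main}, and $F$ is a formal block by (B2). Let $\OO'$ be the
$\C$-algebra generated by the $z_j$ and by the $z_{jk}^{-1}$ with
$\{j,k\}\ne\{i,i+1\}$. Put
\[
[w]=\zeta^{n_1+n_2+n_3}F(w)\quad\mbox{if }i\le2,\qquad
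[w]=\zeta^{n_3+n_4}F(w)\quad\mbox{if }i=3.
\]
For $1\le j\le3$ and $v\in V_{(\Delta)}$ with $\Delta\ge1$, apply
(\ref{ward}) with $f=(t/z_j)^{\Delta-1}(t-z_j)^{-1}$. This expresses
$[(v_{-1})_jw]$ through terms with smaller $n_1+n_2+n_3$ and with no larger
$n_0$ or $n_4$. The coefficients lie in $\OO'$, for the following reasons.
\begin{itemize}
\item If $i\le2$, a pole at $\zeta=0$ occurs only in the coefficient of
$(v_m)_k$ with $\{j,k\}=\{i,i+1\}$. Its order is at most $m+1$, which is the
drop in $n_1+n_2+n_3$.
\item If $i=j=3$, the coefficient of $v_m$ in slot $3$ or $4$ has a pole of
order at most $m+1$, which is the drop in $n_3+n_4$. In the other slots the
order is less than $\Delta$, and the drop is $\Delta$.
\item If $i=3$ and $j\ne3$, there are no poles. Only the terms $(v_m)_3$
with $m<\Delta-1$ raise $n_3+n_4$. They raise it by $\Delta-1-m$, and their
coefficients are divisible by $\zeta^{\Delta-1-m}$.
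\end{itemize}
Hence the $\OO'$-span of the $[w]$ with $n_0,n_4\le N$ is finitely
generated. It is stable under $\zeta\partial_\zeta$, because
$\partial_\zeta F=F\circ L(-1)_i$. So $F(w)$ is killed by a monic polynomial
in $\zeta\partial_\zeta$ with coefficients in $\OO'$.

The intermediate modules lie in $\F$. Therefore $F(w)$ is a finite sum of
terms
\[
\eta^{h'}(\log\eta)^l\sum_{n\ge0}\zeta^{h+n}G_n,
\]
with distinct triples $(h+\Z,h'+\Z,l)$. Here the $G_n$ are polynomials of
bounded degree in $\log\zeta$, whose coefficients are Laurent series in
$\eta$ convergent for $0<|\eta|<\rho$. Each of these terms satisfies the
same differential equation, which we write as a first-order system.

Take $r$ strictly between the listed value of $\zeta$ and $\delta$. The
matrix of the system is holomorphic and bounded for $|\zeta|\le r$ and
$\eta$ in a thin closed annulus around our circle. Let $\gamma_n$ be $r^n$
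times the supremum norm, on this annulus, of the coefficient of
$\zeta^{h+n}$ in the solution vector. The Frobenius recursion gives
$\gamma_n\le(C/n)\sum_{m<n}\gamma_m$ for large $n$, so $\gamma_n$ grows at
most polynomially. Cauchy's inequalities on the two boundary circles now
give absolute and uniform convergence of the double series near the listed
values of $(\zeta,\eta)$.

Derivatives of the sum with respect to $\zeta$ and $\eta$ are sums of the
same kind, with $L(-1)$ applied to the vectors $w_1,\dots,w_4$. If all these
sums vanish, then so do all coefficients of the double series. Thus $\nu$
annihilates every value $m\bt_\rho m'$ of the outermost operator. By the
$L(-1)$-derivative property it annihilates all coefficients of that
operator, so $\nu=0$. \epf

\begin{theo}\label{modcat}
For every vertex operator algebra $V$, the bifunctor $\bt$ and the
isomorphisms $\A$ for $z_1>z_2>z_1-z_2>0$ make $\F$ a module category over
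the monoidal category of $C_1$-cofinite grading-restricted generalized
$V$-modules.
\end{theo}
\pf Consider an edge $T\to\tilde T$ of the pentagon for $W_1,\dots,W_4$. One
intermediate module is either unchanged along this edge or is mapped by
$\A$. Fix a weight in that module and apply (\ref{elements}). For the five
edges, the pairs $(z_1,z_2)$ at which we need (\ref{elements}) are $(7,6)$,
$(6,4)$, $(7,4)$, $(6,4)$ and $(3,2)$, and all of them satisfy
$z_1>z_2>z_1-z_2>0$. Now sum over the fixed weight. By Lemma \ref{five} the
order of summation is immaterial, so the edge sends $e_T(w)$ to
$e_{\tilde T}(w)$. The two composites in the pentagon therefore agree on all
the $e_T(w)$. They are equal by the last assertion of the lemma.

An intertwining operator $\Y$ from $V\ot W$ is the composite of $Y_W$ with
the module map $\Y({\bf 1},x)$. This gives the unit isomorphism
$V\bt W\to W$. Skew-symmetry gives $X\bt V\to X$, which sends
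$w\bt_z{\bf 1}$ to $e^{zL(-1)}w$. The two routes around the triangle send
$w\bt_{z_1}({\bf 1}\bt_{z_2}\tilde w)$ to $w\bt_{z_1}\tilde w$ and to
$(e^{z_{12}L(-1)}w)\bt_{z_2}\tilde w$, and these are equal by Taylor's
theorem. The homogeneous components of the elements
$w\bt_{z_1}({\bf 1}\bt_{z_2}\tilde w)$ span $X\bt(V\bt W)$, so the triangle
commutes. \epf

\begin{rema}{\rm
On $C_1$-cofinite modules this is the monoidal structure of \cite{H3}, since
both are characterized by (\ref{elements}). For affine Lie algebras, actions
of the Kazhdan--Lusztig tensor product on larger categories of modules were
studied by Yakimov \cite{Ya}.}
\end{rema}

\section{The necessity of the $(C_1,C_0)$-condition}

We finish with a converse of Theorem \ref{main}. Two examples are needed.
The first uses free fields. The second rests on the fact that a third-order
Fuchsian equation with three singular points has an accessory parameter.
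This obstruction is familiar for $\mathcal{W}_3$ in the physics literature
(see \cite{FL}). We realize it in a simpler algebra and turn it into actual
divergence.

\begin{theo}\label{sharp}
Let $m_0,\dots,m_3\in\{1,0,-1,\dots\}\cup\{-\infty\}$. The following two
conditions are equivalent:
\begin{enumerate}
\item The conclusions of Theorem \ref{main} hold for every $V$ and all
objects $W_0,\dots,W_3$ of $\F$ such that $W_j$ is $C_{m_j}$-cofinite.
\item There are distinct indices $a$ and $b$ with $m_a=1$ and $m_b\ge0$.
\end{enumerate}
If Condition 2 fails, then there are such modules, and a product
(\ref{product}) with $M$ grading restricted, for which some $\psi(w)$ has
radius of convergence zero.
\end{theo}
\pf Condition 2 implies Condition 1 by Theorem \ref{main}. If Condition 2
fails, then either all $m_j\le0$, or one $m_j$ is $1$ and the others are at
most $-1$.

\medskip
{\it Case 1: all $m_j\le0$.} Let $V$ be the universal Virasoro vertex
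operator algebra of central charge $2$. Let every $W_j$ be the Verma module
$W$ of lowest weight $0$, which is $C_0$-cofinite by Lemma \ref{low}. Give
$\C^2$ an isotropic basis $\epsilon,\epsilon'$ with
$(\epsilon,\epsilon')=1$. The Heisenberg Fock modules $F_\mu$,
$\mu\in\C^2$, are $V$-modules of lowest weight $(\mu,\mu)/2$. For isotropic
$\mu$ there are $V$-module maps $W\to F_\mu\to W'$ that are nonzero in
weight $0$.

The module $M=\coprod_{n\ge0}F_{n\epsilon+\epsilon'}$ is grading restricted,
since its $n$-th summand has lowest weight $n$. The usual intertwining
operators of types
\[
\binom{F_{\epsilon'}}{F_{-n\epsilon}\ F_{n\epsilon+\epsilon'}}
\qquad\mbox{and}\qquad
\binom{F_{n\epsilon+\epsilon'}}{F_{n\epsilon}\ F_{\epsilon'}}
\]
induce operators $\Y_1^{(n)}$ and $\Y_2^{(n)}$ of types $\binom{W'}{W\,M}$
and $\binom{M}{W\,W}$. On lowest weight vectors their product is $q^n$. So
$\Y_1=\sum n!\,\Y_1^{(n)}$ and $\Y_2=\sum\Y_2^{(n)}$ give $\sum n!\,q^n$.

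\medskip
{\it Case 2: $m_2=1$ and the other $m_j\le-1$.} Let $\mathfrak{l}$ be the
Lie algebra with basis $L_n,Q_n,P_n$ $(n\in\Z)$ and a central element
$\mathbf{k}$, in which the $Q_n$ and $P_n$ all commute and
\begin{gather*}
[L_m,L_n]=(m-n)L_{m+n},\qquad [L_m,P_n]=(2m-n)P_{m+n},\\
[L_m,Q_n]=(m-n)Q_{m+n}+(m^3-m)\delta_{m+n,0}\mathbf{k}.
\end{gather*}
We always let $\mathbf{k}$ act as $1$. The vacuum module $V$ is a vertex
operator algebra generated by quasi-primary vectors $\omega,Q,P$ of weights
$2,2,3$. Its weak modules are the restricted $\mathfrak{l}$-modules. For
$i=0,-1$, let $\mathfrak{b}_i$ be spanned by $\mathbf{k}$, all $Q_n$ and
$P_n$, and the $L_n$ with $n\ge i$.

Let $W_0=W_1=W_3=W$ be the Verma module on a vector $1$ killed by
$L_n,Q_n,P_n$ for $n\ge0$. It is induced from the $\mathfrak{b}_0$-module
$S_0=\C[Q_n,P_n\mid n\le-1]$. By the Poincar\'e--Birkhoff--Witt theorem,
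\[
W=\C1+C_{-1}(W)=\C[P_{-1}]1+C_0(W).
\]

To define $W_2$, put $Q(x)=\sum_{n\le-2}Q_nx^{-n-2}$ and
$P(x)=\sum_{n\le-3}P_nx^{-n-3}$. Over the polynomial ring in the
coefficients of these series, let $X_0$ be the module generated by the
coefficients of $y(x)=\sum_{i\ge0}y_ix^i$, subject to
\[
Dy:=y'''+2Qy'+Q'y-Py=0.
\]
It is free with basis $y_0,y_1,y_2$. Let the remaining $Q_n$ and $P_n$ act
as zero. For $m\ge-1$ and $\xi=x^{m+1}$, let $L_m$ act by the Leibniz rule
and by
\[
Q\mapsto\xi Q'+2\xi'Q+\xi''',\qquad P\mapsto\xi P'+3\xi'P,\qquad
y\mapsto\xi y'-\xi'y.
\]
Direct differentiation gives $Dy\mapsto\xi(Dy)'+2\xi'Dy$, so $X_0$ is a
$\mathfrak{b}_{-1}$-module. Let $W_2$ be the induced $\mathfrak{l}$-module.
It is spanned by monomials in $L_n,Q_n$ $(n\le-2)$ and $P_n$ $(n\le-3)$
applied to $y_0,y_1,y_2$, and $y_i$ has weight $i-1$. Thus $W_2$ is a
$C_1$-cofinite object of $\F$.

We describe the blocks at $(\infty,1,q,0)$ over the field $\C((q))$ by the
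usual argument for induced modules. The operators $\sum_j(v\ot f)_j$ with
$v\in\{\omega,Q,P\}$ give an action of a Lie algebra $\mathfrak{g}$, since
the central terms cancel by the residue theorem. Let $\mathfrak{a}$ be its
abelian part, given by $Q$ and $P$. The sheaf of vector fields vanishing at
$0,1,\infty$ has degree $-1$, so its cohomology is zero. Consequently the
elements $\omega\ot f$ map isomorphically onto the direct sum of the four
quotients $\mathfrak{l}/\mathfrak{b}_i$. By the
Poincar\'e--Birkhoff--Witt theorem, $W_0\ot W_1\ot W_2\ot W_3$ is therefore
induced, as a $\mathfrak{g}$-module, from the $\mathfrak{a}$-module
\[
B=S_0\ot S_0\ot X_0\ot S_0.
\]
In view of Part 1 of Lemma \ref{residue}, restriction is a bijection from
blocks to functionals on $B$ that vanish on $\mathfrak{a}B$.

Let $\alpha$ be an indeterminate. The equation
$y'''=\alpha q^{-2}(1-q)^{-2}y$ has the solution
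$y_\alpha(q)=\sum_{n\ge0}a_n(\alpha)q^{n+2}$, where $a_0=1$ and
\[
n(n+1)(n+2)a_n=\alpha\sum_{i<n}(n-i)a_i.
\]
The polynomial $a_n$ has degree exactly $n$. So there is a linear map
$\ell:\C[\alpha]\to\C$ with $\ell(a_n)=n!$ for all $n$.

Define a map $B\to\C[\alpha]((q))$ by substitution. In each slot replace the
field $Q^{(j)}(t)$ by $0$ and the field $P^{(j)}(t)$ by the local expansion
of $\alpha t^{-2}(t-1)^{-2}$. Replace $y(x)$ by $y_\alpha(q+x)$. This is
allowed because $\alpha t^{-2}(t-1)^{-2}$ has double poles at $0$ and $1$,
is regular at $q$ and is $O(t^{-4})$ at $\infty$, and because $y_\alpha$
satisfies the relation $Dy=0$. The map vanishes on $\mathfrak{a}B$ by the
residue theorem. Applying $\ell$ coefficientwise, we obtain a block
$\varphi$ with values in $\C((q))$.

Differentiating (\ref{ward}) and using
$[L(-1),(v\ot f)_2]=-(v\ot\partial_tf)_2$, we see that
$d\varphi/dq-\varphi\circ L(-1)_2$ is again a block. It vanishes on $B$,
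because $L_{-1}$ acts on $X_0$ by differentiation in $x$. Hence it is zero,
and $\varphi$ gives a normalized block $\psi$.

Apply Part 3 of Lemma \ref{lattice} with $a=2$, $b=1$ and
\[
E_0=E_3=\C1,\qquad E_1=\C[P_{-1}]1,\qquad E_2=\C y_0+\C y_1+\C y_2.
\]
On the tensor product of these spaces, $\psi$ takes values in
$q^{-1}\C[[q]]$. So all its values lie there. By Proposition \ref{factor},
$\psi$ is a product (\ref{product}) with $M$ grading restricted. For this
product,
\[
G(q):=\langle1,\Y_1(1,1)\Y_2(y_0,q)1\rangle=\sum_{n\ge0}n!\,q^{n+2}.
\]

It remains to move the $C_1$-cofinite module to the other three slots. The
four vectors just used are $L(0)$-eigenvectors of integral weight and are
killed by $L(1)$. Applying skew-symmetry to $\Y_2$ exchanges slots $2$ and
$3$ and replaces $G(q)$ by $(1-q)G(q/(q-1))$, which also diverges. Passing
to the adjoints of both intertwining operators (\cite{HLZ2}, Proposition
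3.46) reverses the order of the four slots and changes the series
(\ref{product}) on these vectors by at most a sign. These two operations
reach all four positions. \epf

\end{document}
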